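\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\sL}{\mathscr L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\title{Sharp Uniform Decay Estimates for Retarded Parabolic Inequalities\\ and the Critical Delay of the Diffusive Hutchinson Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a delayed damping term alone confines the nonnegative solutions of
$$\partial_tu\le d\Delta u+ru-u\,g(u(t-\tau,x)),\qquad g(\infty)=\infty .$$
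On the line the threshold is $r\tau=\pi$. Below it all solutions satisfy $\|u(t)\|\le M\|u(0)\|e^{-\lambda t}+\rho$ for every $0<\lambda<\pi/\tau-r$. Both the threshold and the exponent are optimal, and for distributed delays they depend only on the shortest delay. In higher dimensions the estimate holds with $\ln4$ in place of $\pi$.

It follows that the delayed Fisher--KPP, or diffusive Hutchinson, equation on the line is dissipative for $r\tau<\pi$. For every $r\tau>\pi$ we construct exponentially growing solutions of this equation on the line and, for small diffusion, on every bounded smooth domain of dimension at least two.

Further applications concern spreading speeds, and pullback attractors of competition systems without instantaneous damping.
\end{abstract}

\section{Introduction}

An estimate of the form $\|u(t)\|\le M\|u(0)\|e^{-\lambda t}+\rho$ is the usual first step towards an attractor. For equations with delay it is normally obtained by playing an instantaneous damping against the delayed terms, as in Halanay's inequality \cite{Hal}. Li, Liu and Ju \cite{LLJ} gave this principle a general integral form. With it they found pullback attractors for systems whose delayed terms are superlinear but are dominated by an instantaneous damping of higher order. Li \cite{Li} applied the same tool to parabolic equations.

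The principle says nothing when the damping is itself the delayed term. The basic example is the diffusive Hutchinson equation
\begin{equation}\label{hut}
\partial_tu=d\Delta u+u\,\big(r-u(t-\tau,x)\big),\qquad d,r,\tau>0,
\end{equation}
which on the line is also called the delayed Fisher--KPP equation (see e.g.\ \cite{DN}). Without diffusion its positive solutions are ultimately bounded for every delay, because $u(t-\tau)\ge e^{-r\tau}u(t)$. With diffusion this pointwise inequality is lost. A population can leave the places it occupied one delay earlier and never feel the damping. It has been known since the work of Luckhaus \cite{Luck} and Friesecke \cite{Fr1} that both bounded and unbounded behavior occur. To our knowledge the critical delay has not been identified.

We study this question for the retarded integral inequality
\begin{equation}\label{ineq}
u(t)+\int_s^te^{r(t-\sigma)}P_{t-\sigma}\big(u(\sigma)G(\sigma)\big)\,d\sigma\le e^{r(t-s)}P_{t-s}u(s),\qquad t\ge s\ge0,
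\end{equation}
where $r>0$, $P_t=e^{td\Delta}$ is the heat semigroup on $\R^n$, and
$$G(t,x)=\int g\big(u(t-s,x)\big)\,k(ds).$$
We make two assumptions.
\begin{itemize}
\item[(H1)] $g:[0,\infty)\to[0,\infty)$ is continuous and $g(s)\to\infty$ as $s\to\infty$.
\item[(H2)] $k$ is a Borel probability measure with compact support in $(0,\infty)$. We write $\tau$ and $\tau^*$ for the smallest and largest points of its support.
\end{itemize}
Let $\sL$ be the set of continuous functions $u\ge0$ on $[-\tau^*,\infty)\times\R^n$ that are bounded on bounded time intervals and satisfy \eqref{ineq}. The sup-norm in $x$ is denoted by $\|\cdot\|$.

Inequality \eqref{ineq} is the integrated form of
\begin{equation}\label{diff}
\partial_tu\le d\Delta u+(r-G)u .
\end{equation}
If \eqref{diff} holds in the sense of distributions, testing with the backward heat kernel gives \eqref{ineq}. Thus $\sL$ contains the solutions on tori. It also contains the solutions of the Dirichlet problem on any domain, extended by zero, and those of the Neumann problem on an interval, extended by reflection.

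Our main result is the following.

\begin{theorem}\label{t1}
Let $n=1$.
\begin{enumerate}
\item[$(1)$] If $r\tau<\pi$, then for each $0<\lambda<\pi/\tau-r$ there are $M,\rho>0$ such that
\begin{equation}\label{decay}
\|u(t)\|\le M\|u(0)\|e^{-\lambda t}+\rho,\qquad t\ge0,\ u\in\sL .
\end{equation}
\item[$(2)$] If $r\tau\ge\pi$, then for each $\mu>r-\pi/\tau$ there are $M,\rho>0$ such that
$$\|u(t)\|\le\big(M\|u(0)\|+\rho\big)e^{\mu t},\qquad t\ge0,\ u\in\sL .$$
\item[$(3)$] If $g(0)=0$, then for every $H>0$ there is $u\in\sL$ with $\|u(t)\|=He^{(r-\pi/\tau)t}$.
\end{enumerate}
The constants $M$ and $\rho$ do not depend on $d$, and $M$ depends only on $r$, $\tau$ and the exponent.
\end{theorem}

The right-hand side of \eqref{decay} does not involve the history of $u$ before time $0$. In higher dimensions we obtain a threshold that is independent of the dimension, of $d$ and, for Dirichlet problems, of the domain.

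\begin{theorem}\label{t2}
Let $n\ge2$. Assertions $(1)$ and $(2)$ of Theorem \ref{t1} hold with $\ln4$ in place of $\pi$. The constants $M,\rho$ may now depend on $n$.
\end{theorem}

The functions in Theorem \ref{t1}(3) are only subsolutions. The next theorem shows that the number $\pi$ is optimal for the equation as well.

\begin{theorem}\label{t3}
Let $r\tau>\pi$ and $0<\mu<r-\pi/\tau$. Let $\Omega$ be a circle, or a bounded smooth domain in $\R^n$, $n\ge2$, with the Dirichlet or Neumann condition. For all sufficiently small $d>0$ there is a nonempty, relatively open set of nonnegative continuous initial data for which the solution of \eqref{hut} on $\Omega$ satisfies $\|u(t)\|\ge e^{\mu t}$ for all $t\ge0$.
\end{theorem}

A solution on a circle is a periodic solution on the line, where $d$ can be scaled out. Hence, for every $d>0$, \emph{equation \eqref{hut} on the line is dissipative if $r\tau<\pi$ and has exponentially growing solutions if $r\tau>\pi$}. In the second case the supremum of the growth exponents of its solutions is exactly $r-\pi/\tau$. The threshold is twice the value $r\tau=\pi/2$ at which the equilibrium $u=r$ loses its stability.

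The closest earlier result is due to Luckhaus \cite{Luck}, who studied the Dirichlet problem for $\partial_tu-\Delta u\le u(1-u(t-\tau))$. He proved that on a fixed bounded interval nonnegative solutions are bounded for every delay, whereas in higher dimensions this holds in general only if the delay is not too large. Friesecke constructed exponentially growing solutions of \eqref{hut} for large delay and small diffusion \cite{Fr1}, and proved convergence to equilibria for small delay \cite{Fr2}. The mechanism behind Theorem \ref{t3}, a moving hump that avoids its own past, comes from \cite{Luck,Fr1}. The new point is the upper bound, which shows that on the line no strategy does better than a hump of length $\sqrt{2\pi d\tau}$ moving at constant speed.

The proof has two steps. We first show that a large solution cannot be large both at $(t,x)$ and at $(t-\tau,x)$. We then estimate the probability that a Brownian path stays in a space-time set which is disjoint from its own translate by $\tau$ in time. The estimate is uniform over all such sets.

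\begin{remark}
Two questions are not settled here. For $n\ge2$, Theorems \ref{t2} and \ref{t3} place the critical value of $r\tau$ on $\R^n$ in $[\ln4,\pi]$ but do not determine it. At $r\tau=\pi$, Theorem \ref{t1}(3) shows that the inequality is not dissipative, but we do not decide this endpoint for equation \eqref{hut}.
\end{remark}

As a first application of \eqref{decay} we show that solutions of \eqref{hut} spread at the classical speed $2\sqrt{dr}$ and stay uniformly positive behind the front. As a second, we obtain pullback attractors for nonautonomous competition systems in which every nonlinear term may be delayed.

Theorems \ref{t1} and \ref{t2} are proved in Section 2. Section 3 deals with equation \eqref{hut} and contains the proof of Theorem \ref{t3}. Competition systems are treated in Section 4.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

Measure time in units of $\tau$ and length in units of $\sqrt{d\tau}$. This replaces $r$ by $r\tau$ and $g$ by $\tau g$, so in this section we assume
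$$d=\tau=1 .$$
In particular $k([1,1+a])>0$ for every $a>0$. We write $p_t$ for the kernel of $P_t$, and $B_t$ for the Brownian motion with generator $\Delta$ starting at $0$. Thus $P_tf(x)=\E f(x+B_t)$.

Call a relatively open set $A\subset[0,T]\times\R^n$ \emph{admissible} if it never contains both $(t,x)$ and $(t+1,x)$. Put
$$S_n(T)=\sup_{A,\,x}\ \Pb\{(t,x+B_t)\in A\ \text{ for all }t\in[0,T]\},$$
where the supremum is over admissible sets $A$ and points $x\in\R^n$.

\subsection{Proof of Theorem \ref{t1}}

The first lemma shows how admissible sets arise. It holds in every dimension.

\begin{lemma}\label{sep}
For each $\eta\in(0,1)$ there is $\Gamma=\Gamma(\eta,n,k)>0$ with the following property. Let $v:[0,T]\times\R^n\to[0,1]$ be continuous and let $V\ge0$ be bounded and measurable. Suppose that
\begin{equation}\label{sub}
v(t)+\int_s^tP_{t-\sigma}\big(V(\sigma)v(\sigma)\big)\,d\sigma\le P_{t-s}v(s),\qquad0\le s\le t\le T,
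\end{equation}
and that
\begin{equation}\label{kill}
V(t,x)\ge\Gamma\,k\big(\{s\in[1,t]:\ v(t-s,x)\ge\eta/2\}\big),\qquad 1\le t\le T,\ x\in\R^n .
\end{equation}
Then $\min\{v(t,x),v(t-1,x)\}\le\eta$ for all $t\in[2,T]$ and $x\in\R^n$.
\end{lemma}

\begin{proof}
Suppose that $v(t,x)>\eta$ and $v(t-1,x)>\eta$ for some $t\ge2$ and $x$. We derive an upper bound for $\Gamma$. For $i=0,1$ put
$$m_i(\sigma)=\E\,v(t-i-\sigma,x+B_\sigma),\qquad 0\le\sigma\le1 .$$
By \eqref{sub} these functions are nondecreasing, with values in $(\eta,1]$.

Let $\theta\in(0,1/6]$, to be fixed below, and let $N=\lceil2/\theta\rceil$. On one of the intervals $[\theta^{j+1},\theta^j]$, $0\le j<N$, the sum $m_0+m_1$ increases by at most $\theta$. Call this interval $[a,b]$, so that $a=\theta b\ge\theta^N$.

Fix $i\in\{0,1\}$ and $\sigma\in[a,3a]$, and set $h=P_{b-\sigma}v(t-i-b)$. Then $h\ge v(t-i-\sigma)$ and $\E h(x+B_\sigma)=m_i(b)$. Since $b-\sigma\ge b/2$, we also have $|\nabla h|\le C_n/\sqrt b$. Therefore
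$$\E\,|h(x+B_\sigma)-v(t-i-\sigma,x+B_\sigma)|=m_i(b)-m_i(\sigma)\le\theta,$$
$$\E\,|h(x+B_\sigma)-m_i(b)|\le C_n'\sqrt\theta .$$
As $m_i(b)>\eta$, Markov's inequality gives
\begin{equation}\label{conc}
\Pb\{v(t-i-\sigma,x+B_\sigma)<\eta/2\}\le\frac2\eta\big(\theta+C_n'\sqrt\theta\big)\le\frac{2^{-n/2}}4 ,
\end{equation}
where $\theta=\theta(\eta,n)$ is now fixed so that the last inequality holds.

Let $\sigma\in[a,2a]$ and $s\in[1,1+a]$. The number $\sigma'=\sigma+s-1$ lies in $[a,3a]$ and in $[\sigma,2\sigma]$, so $p_\sigma\le2^{n/2}p_{\sigma'}$. Apply \eqref{conc} with $(i,\sigma)$ replaced by $(0,\sigma)$ and by $(1,\sigma')$. It follows that, with probability at least $1/2$, both $v(t-\sigma,x+B_\sigma)$ and $v(t-\sigma-s,x+B_\sigma)$ are at least $\eta/2$. By \eqref{sub}, \eqref{kill} and Fubini's theorem,
$$1\ge\int_a^{2a}\E\,(Vv)(t-\sigma,x+B_\sigma)\,d\sigma\ge\frac{\Gamma\eta}4\,a\,k([1,1+a])\ge\frac{\Gamma\eta}4\,\theta^Nk([1,1+\theta^N]).$$
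This is impossible when $\Gamma$ is large in terms of $\eta$, $n$ and $k$.
\end{proof}

In the next two lemmas $n=1$ and $a=\sqrt{\pi/2}$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
\frac{\pi^2}{y^2}+ay\ge3\Big(\frac{\pi^2a^2}4\Big)^{1/3}=\frac{3\pi}2,\qquad y>0 .
\end{equation}

\begin{lemma}\label{int}
For each $\ve>0$ and all sufficiently small $\delta>0$, every compact interval $I$ satisfies
$$\|P_{\delta/2}\one_IP_{\delta/2}\|_{L^2\to L^2}\le\exp\Big(-\delta\Big(\frac{3\pi}2-\ve-a|I|\Big)\Big).$$
\end{lemma}

\begin{proof}
The norm equals that of $\one_IP_\delta\one_I$ and is at most $1$. We may therefore assume that $I=[-\ell/2,\ell/2]$ with $\ell\le L:=3\pi/(2a)$.

Put $b=\ve/(3a)$ and $\varphi(x)=\cos\frac{\pi x}{\ell+2b}$ for $x\in\R$. Then $\varphi\ge0$ within distance $b$ of $I$, and $\varphi\ge\varphi_0:=\sin\frac{\pi b}{L+2b}>0$ on $I$. Hence on $I$,
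$$P_\delta(\one_I\varphi)\le P_\delta\varphi+\Pb\{|B_\delta|>b\}\le\Big(e^{-\delta\pi^2/(\ell+2b)^2}+\varphi_0^{-1}\Pb\{|B_\delta|>b\}\Big)\varphi .$$
By Schur's test and \eqref{amgm}, the norm is at most $e^{-\delta(3\pi/2-a\ell-2ab)}+o(\delta)$, uniformly in $\ell\le L$. Since $2ab<\ve$, the lemma follows.
\end{proof}

\begin{lemma}\label{surv}
For each $\ve\in(0,1)$ there is $C_\ve$ such that $S_1(T)\le C_\ve e^{-(\pi-\ve)T}$ for all $T\ge0$.
\end{lemma}

\begin{proof}
It suffices to consider integers $T\ge4$ and the starting point $x=0$. Let $A$ be admissible, and let $\cS$ be the set of continuous paths $X$ on $[0,T]$ with $X(0)=0$ whose graphs lie in $A$.

For $X,Y\in\cS$ the function $t\mapsto X(t+1)-Y(t)$ has no zero on $[0,T-1]$. Its sign is therefore that of its initial value $X(1)$. Thus $\cS$ is the union of the two sets $\cS_\pm=\{X\in\cS:\pm X(1)>0\}$. By reflection it is enough to estimate $\Pb\{B\in\cS_+\}$, and we may assume that $\cS_+$ is nonempty.

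Put $\gamma(t)=\sup_{Y\in\cS_+}Y(t)$ for $0\le t\le T-1$. Then
\begin{equation}\label{env}
X(t)\le\gamma(t)\le X(t+1),\qquad X\in\cS_+,\ 0\le t\le T-1 .
\end{equation}
Choose an integer $N$ such that Lemma \ref{int} holds with $\delta=1/N$. Set $t_j=j\delta$ and $q=N(T-1)$. For $N<j\le q$ let
$$I_j=[\gamma(t_j-1),\gamma(t_j)],\qquad\ell_j=|I_j| .$$
By \eqref{env}, each $X\in\cS_+$ satisfies $X(t_j)\in I_j$. Moreover the sum of the lengths telescopes, and \eqref{env} gives
\begin{equation}\label{tel}
\delta\sum_{j=N+1}^q\ell_j=\delta\sum_{j=1}^N\big(\gamma(T-2+t_j)-\gamma(t_j)\big)\le Z(X),
\end{equation}
where
$$Z(X)=\delta\sum_{j=1}^N\big(X(T-1+t_j)-X(t_j)\big).$$
So a surviving path must either pass through short intervals or travel far.

The variable $Z(B)$ is centered Gaussian with variance at most $2T$, so $\E e^{aZ(B)}\le e^{a^2T}$. Weighting the law of $B$ by $e^{aZ(B)}/\E e^{aZ(B)}$ only adds a deterministic function to $B$. Hence \eqref{tel} yields
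\begin{equation}\label{tilt}
\Pb\{B\in\cS_+\}\le\exp\Big(a^2T-a\delta\sum_{j=N+1}^q\ell_j\Big)\,\Pb\{B_{t_j}\in I_j'\ \text{ for }N<j\le q\},
\end{equation}
where $I_j'$ is a translate of $I_j$. With $K_j=P_{\delta/2}\one_{I_j'}P_{\delta/2}$, the last probability equals
$$\big\langle P_{\delta/2}\one_{I_q'},\ K_{q-1}\cdots K_{N+1}\,p_{1+\delta/2}\big\rangle_{L^2}.$$
Since $\|p_{1+\delta/2}\|_{L^2}\le1$, it is at most $\sqrt{\ell_q}\,\prod_{j=N+1}^{q-1}\|K_j\|$. Insert the bound of Lemma \ref{int} into \eqref{tilt}. The terms $a\delta\ell_j$ with $j<q$ cancel, and $\delta(q-N-1)\ge T-3$. We are left with
$$\Pb\{B\in\cS_+\}\le\sqrt{\ell_q}\,e^{-a\delta\ell_q}\exp\Big(a^2T-\Big(\frac{3\pi}2-\ve\Big)(T-3)\Big).$$
The first factor is bounded in terms of $\delta$ alone, and $3\pi/2-a^2=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(1)--(2). Let $-r<\lambda<\pi-r$. We first show that there are $T,H_0>0$ such that
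\begin{equation}\label{step}
\|u(T)\|\le e^{-\lambda T}\max\{\|u(0)\|,H_0\},\qquad u\in\sL .
\end{equation}
By Lemma \ref{surv} we can fix $T\ge2$ with
$$S_1(T-1)\le\eta:=\tfrac12e^{-(r+\lambda)T}.$$
Take $\Gamma$ from Lemma \ref{sep}. By (H1) there is $H_0>0$ such that $g\ge\Gamma$ on $[\eta H_0/2,\infty)$.

Let $u\in\sL$ and $K=\max\{\|u(0)\|,H_0\}$, and put $v=e^{-rt}u/K$ on $[0,T]\times\R$. By \eqref{ineq}, $0\le v\le1$ and \eqref{sub} holds with $V=G$. Wherever $v\ge\eta/2$ we have $u\ge\eta H_0/2$, so \eqref{kill} holds too. By Lemma \ref{sep}, the set
$$A=\{(\sigma,y)\in[0,T-1]\times\R:\ v(T-\sigma,y)>\eta\}$$
is admissible.

By \eqref{sub} and the Markov property, $v(T-\sigma,x+B_\sigma)$ is a continuous submartingale with values in $[0,1]$. Stop it when $(\sigma,x+B_\sigma)$ first leaves $A$, or at $\sigma=T-1$ if this does not happen. Optional stopping gives
$$v(T,x)\le\eta+S_1(T-1)\le e^{-(r+\lambda)T},$$
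which is \eqref{step}.

The class $\sL$ is invariant under forward translations in time, so \eqref{step} can be iterated. Also $\|u(t)\|\le e^{rT}\|u(jT)\|$ for $jT\le t\le(j+1)T$.

If $\lambda>0$, induction gives $\|u(jT)\|\le\max\{e^{-\lambda jT}\|u(0)\|,H_0\}$. This proves (1) with
$$M=e^{(r+\lambda)T},\qquad\rho=e^{rT}H_0 .$$
For (2) we may assume $\mu<r$. Taking $\lambda=-\mu<0$ we get $\|u(jT)\|\le e^{\mu jT}\max\{\|u(0)\|,H_0\}$, and (2) follows.

(3). Let $\ell=\sqrt{2\pi}$ and $\xi=x-\ell t$. Put
$$u(t,x)=e^{(r-\pi)t}e^{-\ell\xi/2}\sin(\pi\xi/\ell)\quad\text{if }0<\xi<\ell,$$
and $u=0$ elsewhere. Since $\ell^2/4+\pi^2/\ell^2=\pi$, we have $\partial_tu=\partial_x^2u+ru$ in the strip $0<\xi<\ell$. The maximum principle in the strip gives $u(t)\le e^{r(t-s)}P_{t-s}u(s)$.

If $u(t,x)>0$ and $s\ge1$, then $x-\ell(t-s)>\ell$, so $u(t-s,x)=0$. As $g(0)=0$, it follows that $uG=0$. The same holds for every positive multiple of $u$, so all these multiples belong to $\sL$.
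\end{proof}

\subsection{Proof of Theorem \ref{t2}}

The assumption $n=1$ entered the proof of assertions (1) and (2) only through Lemma \ref{surv}. Theorem \ref{t2} is therefore a consequence of the following substitute.

\begin{lemma}\label{survn}
For every $n$ we have $S_n(T)\le C_n(1+T)^{n/2}\,4^{-T}$.
\end{lemma}

\begin{proof}
We may assume that $N=2T$ is an integer and $N\ge2$. Let $A$ be admissible and put $A_j=\{y:(j/2,y)\in A\}$. Then $A_j\cap A_{j+2}=\emptyset$.

We claim that any nonnegative functions $f_1,\dots,f_N\in L^2(\R^n)$, with $f_j$ vanishing outside $A_j$, satisfy
\begin{equation}\label{num}
2\sum_{j=1}^{N-1}\langle f_{j+1},P_{1/2}f_j\rangle\le\sum_{j=1}^N\|f_j\|_{L^2}^2 .
\end{equation}
Indeed, the left-hand side equals
$$\iint p_{1/2}(y-z)\sum_{j=1}^{N-1}\big(f_{j+1}(y)f_j(z)+f_{j+1}(z)f_j(y)\big)\,dy\,dz .$$
In the inner sum $f_j(y)$ is multiplied only by $f_{j-1}(z)$ and $f_{j+1}(z)$, and at most one of these is nonzero. The same is true with $y$ and $z$ exchanged. So each factor occurs in at most one nonzero product, and the inner sum is at most $\frac12\sum_j\big(f_j(y)^2+f_j(z)^2\big)$. This proves \eqref{num}.

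Now define $f_1=\one_{A_1}p_{1/2}(\cdot-x)$ and $f_{j+1}=2\,\one_{A_{j+1}}P_{1/2}f_j$. Then $2\langle f_{j+1},P_{1/2}f_j\rangle=\|f_{j+1}\|_{L^2}^2$. Applying \eqref{num} to $f_1,\dots,f_{N-1},\frac12f_N$ we obtain
$$\sum_{j=2}^{N-1}\|f_j\|_{L^2}^2+\tfrac12\|f_N\|_{L^2}^2\le\sum_{j=1}^{N-1}\|f_j\|_{L^2}^2+\tfrac14\|f_N\|_{L^2}^2 .$$
Hence $\|f_N\|_{L^2}\le2\|f_1\|_{L^2}\le2\|p_{1/2}\|_{L^2}$. (This step is a form of Berger's power inequality for the numerical radius; see \cite{Pea}.)

The function $2^{1-N}f_N$ is the density of $x+B_T$ on the event that $x+B_{j/2}\in A_j$ for $1\le j\le N$. By the Cauchy--Schwarz inequality on the ball of radius $4T$ about $x$, this event has probability at most
$$C_nT^{n/2}2^{-N}+\Pb\{|B_T|>4T\}.$$
Finally $\E\exp(|B_T|^2/8T)=2^{n/2}$, so the last term is at most $2^{n/2}e^{-2T}\le2^{n/2}4^{-T}$.
\end{proof}

\section{Asymptotic Behavior of the Diffusive Hutchinson Equation}

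On each time interval of length $\tau$, equation \eqref{hut} is linear with a bounded continuous coefficient. Bounded continuous nonnegative initial data thus give a unique global nonnegative solution, and $\|u(t)\|\le e^{rt}\|u(0)\|$.

\subsection{Exponentially growing solutions}

We arrange humps like those of Theorem \ref{t1}(3) around a ring. Each hump clears the region into which the next one moves. The humps are allowed to shrink slightly, in order to absorb the error made at their edges.

\begin{proof}[Proof of Theorem \ref{t3}]
Rescale so that $d=\tau=1$. Then $r>\pi$, and smallness of the original $d$ means that $\Omega$ is dilated by a large factor. Put $\ve=(r-\pi-\mu)/4$.

\emph{Step 1: a subsolution.} Suppose first that $n\ge2$. Let $\ell=\sqrt{2\pi}$, $h>0$, and $R=m\ell/\pi\ge2h$ with $m$ an integer. In cylindrical coordinates $(\varrho,\vartheta,x_3,\dots,x_n)$ about a point of $\Omega$, set
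$$y=(y_1,\dots,y_{n-1})=(\varrho-R,x_3,\dots,x_n),\qquad\xi=R\vartheta-\ell t\pmod{2\ell},$$
with $\xi$ taken in $[-\ell,\ell)$. Once $h$ and $R$ are fixed, the ring $\mathcal N=\{\max_i|y_i|\le h\}$ lies in $\Omega$ if the original $d$ is small.

If $\Omega$ is a circle of length $L$, take $\mathcal N=\Omega$, $\ell=L/(2m)$ and $\xi=x-\ell t\pmod{2\ell}$, and omit all terms involving $y$ or $1/\varrho$ below. For large $L$ we can choose $m$ so that $\ell$ is as close to $\sqrt{2\pi}$ as we wish.

For $p>1$ and $\theta\in(0,1)$ let
$$\kappa=\frac{\mu}{2(np+2)},\qquad\beta(t)=1-\theta+\frac\theta2e^{-\kappa(t+1)},\qquad t\ge-1 .$$
Let $D(t)$ be the set where $|\xi|<\beta(t)\ell/2$ and $|y_i|<\beta(t)h$ for all $i$. For $H\ge1$ define
$$w=He^{\mu t}e^{-\ell\xi/2}\cos^p\frac{\pi\xi}{\beta\ell}\ \prod_{i=1}^{n-1}\cos^p\frac{\pi y_i}{2\beta h}\quad\text{in }D(t),$$
and $w=0$ elsewhere. Write
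$$X=\frac\pi{\beta\ell}\tan\frac{\pi\xi}{\beta\ell},\qquad Y_i=\frac\pi{2\beta h}\tan\frac{\pi y_i}{2\beta h},$$
and let $\alpha=R^2/\varrho^2$, with $\alpha=1$ on the circle. Since $\beta'<0$, in $D(t)$ we have
$$\frac{\partial_tw}w\le\mu+\frac{\ell^2}2+p\ell X,$$
$$\frac{\Delta w}w=\alpha\Big(\frac{\ell^2}4+p\ell X+p(p-1)X^2-\frac{p\pi^2}{\beta^2\ell^2}\Big)+\sum_i\Big(p(p-1)Y_i^2-\frac{p\pi^2}{4\beta^2h^2}\Big)-\frac{pY_1}\varrho .$$
Minimizing over $X$ and the $Y_i$ gives
$$\frac{\partial_tw-\Delta w}w\le\mu+\frac{(2-\alpha)\ell^2}4+\frac{\alpha p\pi^2}{\beta^2\ell^2}+\frac{(n-1)p\pi^2}{4\beta^2h^2}+\frac p{4(p-1)}\Big(\frac{(\alpha-1)^2\ell^2}\alpha+\frac1{\varrho^2}\Big).$$
Choose $p-1$ and $\theta$ small, then $h$ large, and then $R$ (or $L$) large. The right-hand side is then at most $\mu+\pi+2\ve$, that is,
\begin{equation}\label{wsub}
\partial_tw\le\Delta w+(r-2\ve)w\quad\text{in }D(t).
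\end{equation}
All parameters except $H$ are now fixed.

Consider nonnegative continuous initial data, vanishing on $\partial\Omega$ in the Dirichlet case, such that
\begin{equation}\label{data}
w\le u\le w+\ve\quad\text{on }[-1,0]\times\Omega .
\end{equation}
They include the nonempty relatively open set of data with $u>w$ on $[-1,0]\times\mathcal N$ and $u<w+\ve$ on $[-1,0]\times\overline\Omega$.

\emph{Step 2: the damping is small on the humps.} We show that the following holds for all integers $j\ge0$ if $H$ is large. If $u\ge w$ up to time $j$, then
\begin{equation}\label{small}
u(t-1,x)\le2\ve,\qquad j\le t\le j+1,\ x\in D(t).
\end{equation}
Fix such $t$ and $x$. Modulo $2\ell$ we have
$$\xi(t-1,x)=\xi(t,x)+\ell,\qquad\xi(t-2,x)=\xi(t,x).$$
The first identity gives $w(t-1,x)=0$. For $t\le1$, \eqref{small} therefore follows from \eqref{data}.

Let $t>1$. Put $\delta=\delta_0e^{-\kappa t}$ and $t_0=\max\{0,t-1-\delta\}$, and consider the box
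$$Q=\{(t',x'):\ t_0\le t'\le t-1,\ |x_i'-x_i|\le\delta\ \text{ for }1\le i\le n\}.$$
Below, $\delta_0$, $c_i$ and $C$ are positive constants independent of $H$, $t$ and $x$.

For $(t',x')\in Q$, the coordinates $(\xi,y)$ of $(t'-1,x')$ differ from those of $(t,x)$ by at most $C\delta$. On the other hand
$$\beta(t'-1)\ge\beta(t-2)\ge\beta(t)+c_0e^{-\kappa t}.$$
If $\delta_0$ is small, it follows that $x'\in D(t'-1)$ and that each of the $n$ cosines in $w(t'-1,x')$ is at least $c_1e^{-\kappa t}$. Hence
$$u(t'-1,x')\ge w(t'-1,x')\ge2W,\qquad W:=c_2He^{(\mu-np\kappa)t}.$$
For large $H$ we have $W\ge r>1$, and so
$$\partial_tu\le\Delta u-Wu\quad\text{in }Q .$$
Also $u\le U:=CHe^{rt}$ in $Q$.

If $t_0>0$, the maximum principle gives, for $(t',x')\in Q$,
$$u(t',x')\le\ve+Ue^{-W(t'-t_0)}+U\sum_{i=1}^n\frac{\cosh\big(\sqrt W(x_i'-x_i)\big)}{\cosh(\sqrt W\delta)} .$$
If $t_0=0$, then $\xi(0,x')$ is within $C\delta_0$ of $\xi(t,x)+\ell$ modulo $2\ell$. Since $\beta\le1-\theta/2$, for small $\delta_0$ we get $w(0,x')=0$, and so $u(0,x')\le\ve$. The same bound then holds without its second term.

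In both cases, since $\sqrt W\delta=c_3\sqrt H\,e^{\mu t/4}$ by the choice of $\kappa$,
$$u(t-1,x)\le\ve+(2n+1)\,CHe^{rt}\exp\big(-c_3\sqrt H\,e^{\mu t/4}\big).$$
The last term tends to $0$ as $H\to\infty$, uniformly in $t\ge1$. This proves \eqref{small}.

\emph{Step 3: induction.} By \eqref{data}, $u\ge w$ up to time $0$. Suppose that this holds up to time $j$. By \eqref{small},
$$\partial_tu\ge\Delta u+(r-2\ve)u,\qquad j<t\le j+1,\ x\in D(t).$$
On the lateral boundary of this region $w=0\le u$. By \eqref{wsub} and the maximum principle, $u\ge w$ up to time $j+1$. Hence $\|u(t)\|\ge\|w(t)\|\ge He^{\mu t}$ for all $t\ge0$.
\end{proof}

\subsection{Spreading and permanence}

From now on we write $\Lambda_1=\pi$ and $\Lambda_n=\ln4$ for $n\ge2$. For the spatially nonlocal Fisher--KPP equation, Hamel and Ryzhik \cite{HR} obtained the spreading speed from a global bound. The bound \eqref{decay} plays the same role for \eqref{hut}.

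\begin{proposition}\label{spread}
Let $r\tau<\Lambda_n$. There are constants $0<\rho_0\le\rho$ such that every solution of \eqref{hut} on $\R^n$ with bounded continuous nonnegative initial data and $u(0)\not\equiv0$ satisfies
$$\rho_0\le\liminf_{t\to\infty}\ \inf_{|x|\le ct}u(t,x)\le\limsup_{t\to\infty}\|u(t)\|\le\rho,\qquad0\le c<2\sqrt{dr}.$$
If $u(0)$ has compact support, then $\sup_{|x|\ge ct}u(t,x)\to0$ as $t\to\infty$ for every $c>2\sqrt{dr}$.
\end{proposition}

\begin{proof}
The upper bound is \eqref{decay}, and the last assertion follows from $u(t)\le e^{rt}P_tu(0)$.

Choose $t_0$ such that $u\le\rho+1$ for $t\ge t_0$. For $t\ge t_0+3\tau$ we have
$$u(t)\ge e^{-2(\rho+1)\tau}P_{2\tau}u(t-2\tau),\qquad u(t-\tau)\le e^{r\tau}P_\tau u(t-2\tau).$$
The kernel of $P_\tau$ is at most $2^{n/2}$ times that of $P_{2\tau}$. Hence $u(t-\tau)\le Cu(t)$ with $C=2^{n/2}e^{(r+2\rho+2)\tau}$. So for large $t$, $u$ is a positive supersolution of
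$$\partial_tz=d\Delta z+z(r-Cz).$$
By \cite{AW}, every solution of this equation with $0\le z\le r/C$ and $z\not\equiv0$ converges to $r/C$ uniformly in $|x|\le ct$, for each $c<2\sqrt{dr}$. By comparison we may take $\rho_0=r/C$.
\end{proof}

\section{On the Dynamics of Competition Systems without Instantaneous Damping}

Consider the nonautonomous system
\begin{equation}\label{sys}
\partial_tu_i=d_i\Delta u_i+u_i\Big(r_i(t,x)-\sum_{j=1}^mb_{ij}(t,x)\,u_j\big(t-\tau_{ij}(t),x\big)\Big),\qquad1\le i\le m .
\end{equation}
It is posed on a flat $n$-torus, on a bounded smooth domain in $\R^n$ with the Dirichlet condition, or on a bounded interval with the Neumann condition. We assume the following.
\begin{itemize}
\item[(F1)] $d_i>0$. The functions $r_i$ and $b_{ij}\ge0$ are bounded and continuous, with $r_i\le\bar r_i$ and $b_{ii}\ge b$ for positive constants $\bar r_i$ and $b$.
\item[(F2)] The delays $\tau_{ij}:\R\to[0,\tau^*]$ are measurable, and each $\tau_{ii}$ is a positive constant $\tau_i$.
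\end{itemize}
The delayed terms are quadratic, and no instantaneous term dominates them. So the structure condition used in \cite[Section 3.2]{LLJ} has no counterpart here.

Let $X$ be the space of continuous functions on the closed spatial domain, vanishing on the boundary in the Dirichlet case. Let $\mathcal C_+$ be the nonnegative cone of $C([-\tau^*,0],X^m)$. Mild solutions starting in $\mathcal C_+$ at time $s$ stay nonnegative and satisfy $\|u_i(t)\|\le e^{\bar r_i(t-s)}\|u_i(s)\|$. They are therefore global and define a continuous process $\Phi(t,s)$ on $\mathcal C_+$.

\begin{theorem}\label{att}
Assume {\rm(F1)}, {\rm(F2)} and $\bar r_i\tau_i<\Lambda_n$ for all $i$. Then there are $M,\lambda,\rho>0$ such that all solutions starting in $\mathcal C_+$ at time $s$ satisfy
\begin{equation}\label{sysest}
\|u_i(t)\|\le M\|u_i(s)\|e^{-\lambda(t-s)}+\rho,\qquad t\ge s,\ 1\le i\le m .
\end{equation}
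These constants depend only on $n$, $b$ and the numbers $\bar r_i,\tau_i$.

Moreover $\Phi$ has a global pullback attractor. That is, there are nonempty compact sets $\mathcal A(t)\subset\mathcal C_+$, contained in the ball of radius $\rho$, such that
\begin{enumerate}
\item[$(1)$] $\Phi(t,s)\mathcal A(s)=\mathcal A(t)$ for $t\ge s$;
\item[$(2)$] for each $t$ and each bounded $\mathcal B\subset\mathcal C_+$, the Hausdorff semidistance from $\Phi(t,s)\mathcal B$ to $\mathcal A(t)$ tends to $0$ as $s\to-\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $u_i$ to $\R^n$ periodically, by zero or by reflection. In the sense of distributions,
$$\partial_tu_i\le d_i\Delta u_i+\bar r_iu_i-b\,u_i\,u_i(t-\tau_i).$$
Theorems \ref{t1} and \ref{t2}, with $g(z)=bz$ and $k$ the unit mass at $\tau_i$, give \eqref{sysest}.

By \eqref{sysest}, solutions starting in a bounded set $\mathcal B$ are bounded by $\rho+1$ once $t-s\ge T(\mathcal B)$. After a further time $\tau^*$, the reaction terms are bounded by a constant independent of $\mathcal B$ and $s$. After a further time $\tau^*+1$, parabolic H\"older estimates and the Arzel\`a--Ascoli theorem place the solution segments in a fixed compact subset of $\mathcal C_+$.

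A continuous process with a compact set that absorbs every bounded set, uniformly in the initial time, has a pullback attractor contained in that set \cite[Chapter 2]{CLR}. Its invariance and \eqref{sysest} show that it lies in the ball of radius $\rho$.
\end{proof}

\begin{remark}
For $n=1$ the constant $\pi$ in Theorem \ref{att} cannot be increased. By Theorem \ref{t3}, the conclusion already fails for $m=1$ and constant coefficients on any circle, whenever $r\tau>\pi$ and $d$ is small.
\end{remark}

\end{document}
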